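\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the convergence and summation of two perturbation series for
short-range attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Rayleigh-Schr\"{o}dinger series for the ground state of an
attractive well $\lambda v(x)$ in a periodic box of length $L$. We prove that
its radius of convergence is at least $10.558\ldots/(L\int|v|)$ for every well
and every $L$, and that every well saturates this bound as $L\to\infty$. For
symmetric single wells we prove that the energy is also analytic in the sector
$|\arg\lambda|<51.29\ldots^{\circ}$, and that this angle is optimal. As a
consequence, Borel summation fails in large boxes, whereas the transformation
with $\Gamma(1+\alpha j)$ in place of $j!$ sums the series for all $\lambda>0$
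and all $L$ precisely when $\alpha\leq0.5699\ldots$. This sum tends to the
physical eigenvalue as $L\to\infty$. For exponentially decaying single wells
the same transformation sums the usual weak-coupling series at every
$\lambda>0$.
\end{abstract}

\section{Introduction}

\label{sec:intro}

Some years ago Lisowski et al\cite{LNPSSG16} calculated the ground state of
one-dimensional wells by perturbation theory in a box of period $L$. They
observed that the series diverges once the bound state is narrower than the
box, and they summed it numerically by a truncated Borel transformation (see
also \cite{LNPSG17}). Amore and Fern\'{a}ndez\cite{AF16} compared this
expansion, the $L$-series, with the weak-coupling expansion on the whole line,
which we call the $T$-series after its derivation from the $T$
matrix\cite{P80}. The latter has a positive radius of convergence for
exponentially decaying potentials\cite{S76} and is known explicitly through
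sixth order\cite{GR93,AF16b}. By solving the Dirac-delta potential, Amore and
Fern\'{a}ndez showed that the coefficients of the $L$-series blow up as
$L\to\infty$, so that it is not an expansion of the physical eigenvalue.

These conclusions rest on one solvable model and on numerical evidence. The
classical general estimate, half the level spacing divided by the norm of the
perturbation\cite{K66}, only guarantees a radius of convergence of order
$L^{-2}$. As far as we know, neither the actual radius for a general well nor
the range of validity of the Borel sum has been determined. In this paper we
obtain both with sharp constants, the second for single wells, and we give a
summation method that works for every coupling and every box length.

Section~\ref{sec:box} contains the notation and the statement of the results.
We prove them in sections~\ref{sec:radius}--\ref{sec:sum} and apply them to
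solvable models in section~\ref{sec:examples}. Section~\ref{sec:conclusions}
closes the paper with a discussion of their scope.

\section{Short-range wells in a periodic box}

\label{sec:box}

We use the dimensionless Hamiltonian
\begin{equation}
H=-\frac{d^{2}}{dx^{2}}+\lambda v(x),\qquad -1\leq v(x)\leq0,\qquad
0<M=\int_{-\infty}^{\infty}|v|\,dx<\infty .
\end{equation}
We call $v$ a \emph{single well} if it is even and nondecreasing for $x\geq0$.
This property is assumed only where stated. Let $\epsilon(\lambda)$ be the
ground-state energy on the line and
\begin{equation}
\tilde{\epsilon}(\lambda,L)=\sum_{j=1}^{\infty}\tilde{\epsilon}^{(j)}(L)\lambda^{j}
\label{eq:Lseries}
\end{equation}
the one on $[-L/2,L/2]$ with periodic boundary conditions. We write $R(L)$ for
the radius of convergence of (\ref{eq:Lseries}) and suppose that
$M_{L}=\int_{-L/2}^{L/2}|v|\,dx$ is not zero. The substitutions
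\begin{equation}
x=\frac{L\xi}{2},\qquad g=\frac{\lambda LM_{L}}{4},\qquad
s=-\frac{L^{2}\tilde{\epsilon}}{4},\qquad W(\xi)=\frac{L|v(x)|}{M_{L}}
\end{equation}
turn the eigenvalue equation into
\begin{equation}
\psi''=(s-gW)\psi ,\qquad \psi(\xi+2)=\psi(\xi).
\label{eq:scaled}
\end{equation}
Here $W\geq0$ and $\langle W\rangle=1$, where
$\langle f\rangle=\frac12\int_{-1}^{1}f\,d\xi$. The unperturbed eigenvalues are
$s=-\pi^{2}n^{2}$, and $s_{L}(g)$ denotes the branch with $s_{L}(0)=0$.

For the delta potential, $W=2\delta$, the quantization condition of
\cite{AF16} reads
\begin{equation}
g=F(s)=u\tanh u,\qquad s=u^{2}.
\end{equation}
All our constants come from one critical point of $F$. The condition $F'=0$ is
$\sinh2u=-2u$, or, with $2u=a+ib$,
\begin{equation}
\sinh a\cos b=-a,\qquad \cosh a\sin b=-b .
\end{equation}
We take the classical root\cite{RS48} $a\approx2.250729$, $b\approx4.212392$,
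which also gives the first double eigenvalue of a lined acoustic
duct\cite{C53}. With $u_{c}=(a+ib)/2$ we define
\begin{align}
s_{c}&=u_{c}^{2},\qquad \sigma=-\re s_{c}\approx3.1696,\qquad \phi=\arg s_{c},\\
g_{c}&=F(s_{c})=\frac{1+a\coth a+ib\tanh a}{2}=\rho e^{i\theta_{c}},
\end{align}
so that $\rho\approx2.639705$ and $\theta_{c}\approx51.296^{\circ}$. The proofs
need only rough enclosures. If we put $b=\pi+\arccos(a/\sinh a)$, then
$b+\cosh a\sin b$ changes sign between $a=2.24$ and $a=2.26$. This gives
$4.20<b<4.22$ and
\begin{equation}
3.13<\sigma<3.20,\qquad \rho<2.66,\qquad
\frac{\pi}{4}<\theta_{c}<\frac{\pi}{2}<\phi<\pi .
\label{eq:rough}
\end{equation}

For $0<\alpha\leq1$ the $\alpha$-sum of a series $\sum f_{j}\lambda^{j}$ is
\begin{equation}
S_{\alpha}(\lambda)=\int_{0}^{\infty}e^{-t}B_{\alpha}(\lambda t^{\alpha})\,dt,
\qquad B_{\alpha}(z)=\sum_{j}\frac{f_{j}z^{j}}{\Gamma(1+\alpha j)} .
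\label{eq:alphasum}
\end{equation}
This is Mittag-Leffler's extension\cite{H49} of the Borel sum, which is the
case $\alpha=1$. We set $\alpha_{c}=2\theta_{c}/\pi\approx0.56995$ and, for
$\alpha>\alpha_{c}$, $C_{\alpha}=4\rho/\cos^{\alpha}(\theta_{c}/\alpha)$. In
particular $C_{1}\approx16.886$. We shall prove the following statements.

\begin{enumerate}
\item[(I)] For every $v$ and every $L$,
\begin{equation}
R(L)\geq\frac{4\rho}{LM_{L}},\qquad
|\tilde{\epsilon}^{(j)}(L)|\leq\frac{8\sigma}{L^{2}}
\left(\frac{LM_{L}}{4\rho}\right)^{j}.
\label{eq:I}
\end{equation}

\item[(II)] For every single well and every $L$, the function $s_{L}(g)$ is
analytic in
\begin{equation}
\mathcal{D}=\{|g|<\rho\}\cup\{|\arg g|<\theta_{c}\}.
\end{equation}

\item[(III)] For every $v$ and every fixed $j$, as $L\to\infty$,
\begin{equation}
LM\,R(L)\to4\rho,\qquad
L^{2-j}\tilde{\epsilon}^{(j)}(L)\to-4^{1-j}c_{j}M^{j},
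\label{eq:III}
\end{equation}
where $\sum c_{j}g^{j}$ is the inverse series of $F$. If $U$ is any disc
centred at $g_{c}$ and $L$ is large enough, $s_{L}$ has no analytic
continuation from $U\cap\{|g|<\rho\}$ to $U$. Thus neither $\rho$ nor
$\theta_{c}$ can be increased, even for one fixed well.

\item[(IV)] Let $v$ be a single well and $\alpha\leq\alpha_{c}$. The
$\alpha$-sum of the $L$-series equals $\tilde{\epsilon}(\lambda,L)$ for all
$\lambda>0$ and all $L$, and it tends to $\epsilon(\lambda)$ as $L\to\infty$.
If $v$ decays exponentially, the $\alpha$-sum of the $T$-series equals
$\epsilon(\lambda)$ for all $\lambda>0$.

\item[(V)] Let $\alpha_{c}<\alpha\leq1$. For a single well the $\alpha$-sum of
the $L$-series equals $\tilde{\epsilon}(\lambda,L)$ whenever
$0<\lambda LM_{L}<C_{\alpha}$. For every $v$, every $C>C_{\alpha}$ and all
large $L$, the integral (\ref{eq:alphasum}) diverges whenever
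$\lambda LM_{L}\geq C$.
\end{enumerate}

\section{Radius of convergence}

\label{sec:radius}

To prove (I) we show that no eigenvalue reaches the line $\re s=-\sigma$ while
$|g|<\rho$. We begin with the delta potential, for which this means
\begin{equation}
|F(s)|\geq\rho\quad\text{if}\quad\re s=-\sigma .
\label{eq:line}
\end{equation}
Put $\tau=(\im s)^{2}$ and $d_{j}=(\pi^{2}j^{2}/4-\sigma)^{2}$. The product
formulas for $\sinh u$ and $\cosh u$ give
$\frac{d}{d\tau}\ln|F|^{2}=\sum_{j\geq0}(-1)^{j}/(\tau+d_{j})$. Grouping the
terms in pairs we find
\begin{equation}
(\tau+d_{0})^{2}\frac{d\ln|F|^{2}}{d\tau}
=-(d_{0}-d_{1})\frac{\tau+d_{0}}{\tau+d_{1}}
+\sum_{n\geq1}\frac{(d_{2n+1}-d_{2n})(\tau+d_{0})^{2}}{(\tau+d_{2n})(\tau+d_{2n+1})}.
\end{equation}
Since $\pi^{2}/4<\sigma<\pi^{2}/2$ we have $0<d_{1}<d_{0}<d_{2}<d_{3}<\cdots$.
Hence every term on the right increases strictly with $\tau$. The left side
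vanishes at $s=s_{c}$ because $F'(s_{c})=0$. That point is therefore the
absolute minimum of $|F|$ on the line, which proves (\ref{eq:line}).

We need the same bound for the partial sums of $1/F=h_{\infty}$:
\begin{equation}
|h_{m}(s)|\leq\frac1\rho\quad\text{if}\quad\re s=-\sigma,\qquad
h_{m}(s)=\sum_{|n|\leq m}\frac{1}{s+\pi^{2}n^{2}} .
\label{eq:partial}
\end{equation}
For $m=0$ it follows from $\sigma>\rho$. Let $m\geq1$. The imaginary parts of
all the terms have the same sign, so $|\im h_{m}|\leq|\im h_{\infty}|$. Also
$\re h_{1}\leq\re h_{m}\leq\re h_{\infty}$, where
\begin{equation}
\re h_{1}=\frac{(2\sigma'-\sigma)\tau-\sigma\sigma'(\sigma'-2\sigma)}
{(\sigma^{2}+\tau)(\sigma'^{2}+\tau)},\qquad \sigma'=\pi^{2}-\sigma .
\end{equation}
If this number is negative, (\ref{eq:rough}) gives $\tau<2$ and
$\re h_{1}\geq-(\sigma'-2\sigma)/(\sigma\sigma')>-0.025$. The terms $n=\pm2$
then add more than $0.05$ to the real part, so $\re h_{\infty}>|\re h_{1}|$. In
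all cases $|\re h_{m}|\leq\re h_{\infty}$, and (\ref{eq:partial}) follows from
(\ref{eq:line}).

For a general well we use the Birman-Schwinger form of the equation, as is
customary in $L^{1}$ bounds for complex potentials\cite{AAD01}. Suppose that
(\ref{eq:scaled}) has a nontrivial solution with $\re s=-\sigma$. Since $s$ is
not an unperturbed eigenvalue, $gW\psi\neq0$, and we may normalize
$\langle W|\psi|^{2}\rangle=1$. The function $f=W\psi$ satisfies
$\langle|f|\rangle\leq1$ by the Schwarz inequality, so its Fourier coefficients
$f_{n}=\langle e^{-i\pi n\xi}f\rangle$ obey $|f_{n}|\leq1$. Those of $\psi$ are
$gf_{n}/(s+\pi^{2}n^{2})$. The real part of $\langle\bar f\psi\rangle=1$
therefore gives
\begin{equation}
\frac{1}{|g|}=\sum_{n=-\infty}^{\infty}\beta_{n}|f_{n}|^{2},\qquad
\beta_{n}=\re\frac{g/|g|}{s+\pi^{2}n^{2}} .
\label{eq:BS}
\end{equation}
For $n\neq0$ we have $|\beta_{n}|\leq\kappa/(\pi^{2}n^{2})$ with
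$\kappa=\pi^{2}/(\pi^{2}-\sigma)$, and (\ref{eq:rough}) gives
$\kappa/4<0.37<1/\rho$. The sign of $\beta_{n}$ is that of an affine function
of $n^{2}$, so there are only three cases.

First, let $\beta_{0}>0$. The positive $\beta_{n}$ are then those with
$|n|\leq m$, for some $m\leq\infty$, and $1/|g|\leq|h_{m}|\leq1/\rho$.

Second, let $\beta_{0}\leq0$ and $\beta_{1}\leq0$. Only the terms $|n|\geq2$
can be positive, so $1/|g|\leq\kappa(1/3-2/\pi^{2})<1/\rho$.

Third, let $\beta_{0}\leq0<\beta_{1}$, so that $\beta_{n}>0$ for all $n\neq0$.
The function $K(\xi)=\sum_{n}\beta_{n}\cos\pi n\xi$ satisfies, for
$|\xi|\leq1$,
\begin{equation}
0\leq K(0)-K(\xi)\leq\kappa\sum_{n\neq0}\frac{1-\cos\pi n\xi}{\pi^{2}n^{2}}
=\kappa\left(|\xi|-\frac{\xi^{2}}{2}\right)<\frac{2}{\rho}.
\end{equation}
The constant $c=1/\rho-K(0)$ is nonnegative because $K(0)\leq|h_{\infty}|$, and
$|K+c|\leq1/\rho$ everywhere. Adding $c|f_{0}|^{2}$ to the sum in (\ref{eq:BS})
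we obtain
\begin{equation}
\frac1{|g|}\leq\frac14\int_{-1}^{1}\!\int_{-1}^{1}
\overline{f(\xi)}\,[K(\xi-\xi')+c]\,f(\xi')\,d\xi\,d\xi'\leq\frac1\rho .
\end{equation}

Thus the line is free of eigenvalues when $|g|<\rho$. Every eigenvalue lies
within $|g|\sup W$ of an unperturbed one, so those to the right of the line
stay in a bounded set. Their total algebraic multiplicity is then
constant\cite{K66}, and it equals one at $g=0$. We conclude that for $|g|<\rho$
the function $s_{L}(g)$ is analytic and is the only eigenvalue with
$\re s>-\sigma$. Carath\'{e}odory's inequality for the function
$s_{L}+\sigma$, whose real part is positive, bounds the $j$th Taylor
coefficient of $s_{L}$ by $2\sigma\rho^{-j}$. This proves (I).

\section{Single wells at complex coupling}

\label{sec:sector}

The proof of (II) also starts from a property of the delta potential:
\begin{equation}
\theta_{c}\leq\arg F(s)<\pi\quad\text{if}\quad\arg s=\phi .
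\label{eq:ray}
\end{equation}
Indeed, for $u=ru_{c}$ with $r>0$,
\begin{equation}
\arg F=\frac{\phi}{2}+\arctan\frac{\sin rb}{\sinh ra}<\pi .
\end{equation}
The last quotient has its absolute minimum in $\pi<rb<2\pi$, at a point where
$rb\cot rb=ra\coth ra$. In this interval the left side decreases and the right
side increases, so the point is unique. It is $r=1$ because $F'(s_{c})=0$, and
(\ref{eq:ray}) follows.

For a single well we consider the even states and use the variable $t=1-\xi$.
Then
\begin{equation}
\psi''=(s-gW)\psi,\qquad \psi'(0)=\psi'(1)=0,
\label{eq:neumann}
\end{equation}
where $W$ is nondecreasing in $t\in[0,1]$. If $W$ is constant almost everywhere
then $s_{L}=g$, so we exclude this case. We fix $0<\theta<\theta_{c}$, take
$g=re^{i\theta}$ with $r>0$, and let $s$ be \emph{any} eigenvalue of
(\ref{eq:neumann}). We shall attach to it a number $Q$ that can never take a
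certain value $q$. That value will separate the ground state from all the
others.

We first exclude zeros of $\psi$ by a device familiar from the anharmonic
oscillator\cite{LMSW69}. The function $J=\im(\bar\psi\psi')$ vanishes at both
ends, and $J'=\im(s-gW)|\psi|^{2}$. The factor $\im(s-gW)$ is nonincreasing and
not constant, so $J>0$ on $(0,1)$. Hence $\psi$ has no zeros in $[0,1]$, and
$y=\psi'/\psi$ satisfies
\begin{equation}
y'=s-gW-y^{2},\qquad y(0)=y(1)=0,\qquad \im y>0\ \text{ on }(0,1).
\label{eq:riccati}
\end{equation}
Multiplying (\ref{eq:neumann}) by $e^{-i\theta}\bar\psi$ and integrating we get
\begin{equation}
A\equiv\im(e^{-i\theta}s)=\sin\theta\,\frac{\int|\psi'|^{2}dt}{\int|\psi|^{2}dt}>0 .
\label{eq:A}
\end{equation}
We introduce rotated coordinates by $y=e^{i\theta}(X+iY)$ and define
\begin{equation}
Q=A^{-1/2}\max_{0\leq t\leq1}Y(t).
\end{equation}

Let $s_{*}$ be the point with $\arg s_{*}=\phi$ and
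$\im(e^{-i\theta}s_{*})=A$. Equation (\ref{eq:riccati}) becomes
\begin{equation}
y'=s_{*}-y^{2}+\mu(t)e^{i\theta},
\label{eq:control}
\end{equation}
where $\mu$ is real and nonincreasing. In particular
\begin{equation}
Y'=N(y)\equiv A-\im(e^{-i\theta}y^{2}),\qquad
\frac{\partial N}{\partial X}=-2\im y .
\label{eq:N}
\end{equation}
Thus $N$ decreases strictly with $X$ in the upper half of the $y$ plane.

We compare $y$ with $y_{*}(t)=k\tanh kt=F(s_{*}t^{2})/t$, where
$k=\sqrt{s_{*}}$ and $t\geq0$. This function solves (\ref{eq:control}) with
$\mu=0$. By (\ref{eq:ray}), both $\im y_{*}$ and $Y_{*}$ are positive for all
$t>0$; this is where the condition $\theta<\theta_{c}$ enters. Since
$(\arg y_{*}')'=-2\im y_{*}$ and $y_{*}\to k$, the tangent angle $\arg y_{*}'$
decreases strictly from $\phi$ to $-\infty$. Let $t_{1}<t_{2}$ be the times at
which it equals $\theta$ and $\theta-\pi$.

On $[0,t_{1}]$ the comparison curve rises from $Y=0$ to a height $Y_{1}$. This
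first arc is a graph $X=X_{1}(Y)$ with $X_{1}(0)=0$ and
$X_{1}'\geq\cot(\phi-\theta)$. On $[t_{1},t_{2}]$ the curve descends to a
height $Y_{2}>0$. This second arc is the graph of a concave function
$X=X_{2}(Y)$. The function $N$ vanishes at $y_{*}(t_{1})$ and at
$y_{*}(t_{2})$. By scaling, $Y_{1}=qA^{1/2}$, where $q>0$ depends only on
$\theta$.

We claim that $Q\neq q$. Suppose that $\max Y=Y_{1}$, and let $t_{0}\in(0,1)$
be the first time at which this value is reached. Then $N(y(t_{0}))=0$, and the
monotonicity of $N$ gives $y(t_{0})=y_{*}(t_{1})$. There are two possibilities.

Suppose first that $\mu(t_{0})>0$, so that $\mu\geq\mu(t_{0})$ on $[0,t_{0}]$.
Let $t_{a}$ be the last time before $t_{0}$ at which $Y=0$. On $[t_{a},t_{0}]$
put $D=X-X_{1}(Y)$, and let $\hat y=y-De^{i\theta}$ be the point of the first
arc at the same height as $y$. We have $D(t_{a})\geq0$ because $\im y\geq0$.
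Since $s_{*}-\hat y^{2}$ is tangent to the arc, (\ref{eq:control}) gives
\begin{equation}
D'=\mu+\left[X_{1}'(Y)\im(y+\hat y)-\re(y+\hat y)\right]D .
\end{equation}
The bracket is continuous on $[t_{a},t_{0})$ and bounded below there by a
constant $-C$. Hence $D\geq0$ and $D'\geq\mu(t_{0})-CD$. It follows that
$D(t_{0})>0$, which contradicts $y(t_{0})=y_{*}(t_{1})$.

Suppose now that $\mu(t_{0})\leq0$, so that $\mu\leq0$ on $[t_{0},1]$. The set
\begin{equation}
\mathcal{C}=\{Y_{2}\leq Y\leq Y_{1},\ X\leq X_{2}(Y)\}
\end{equation}
is convex and contains $y(t_{0})$. Its boundary consists of the second arc and
two half-lines tangent to it. Let $\hat y$ now be the point of $\mathcal{C}$
nearest to $y$, and $d=|y-\hat y|$. Then, almost everywhere,
\begin{equation}
\tfrac12(d^{2})'\leq
\re\left[\overline{(y-\hat y)}\,(s_{*}-\hat y^{2}+\mu e^{i\theta})\right]
+|y+\hat y|\,d^{2}.
\label{eq:dist}
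\end{equation}
We check that the first term on the right is not positive when $d>0$. The point
$\hat y$ is not in the interior of the upper half-line, because $Y\leq Y_{1}$.
If $\hat y$ is on the arc, then $y-\hat y$ is orthogonal to $s_{*}-\hat y^{2}$
and has a nonnegative $X$ component, while $\mu\leq0$. If $\hat y$ is on the
lower half-line, the term equals $-dN(\hat y)$. In that case
$\im\hat y=\im y+d\cos\theta>0$, so $N(\hat y)\geq N(y_{*}(t_{2}))=0$ by
(\ref{eq:N}). Gronwall's inequality applied to (\ref{eq:dist}) now gives $d=0$
on $[t_{0},1]$. This is impossible, because $y(1)=0$ and $Y_{2}>0$. The claim
is proved.

Finally we let $r$ vary over an arbitrary interval $[0,r_{0}]$. The eigenvalues
of (\ref{eq:neumann}) remain within $r_{0}\sup W$ of the points
$-\pi^{2}n^{2}$, whose spacing grows with $n$. Hence there is a large circle
about the origin that none of them meets. The finitely many eigenvalues inside
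it, repeated according to algebraic multiplicity, can be labelled as continuous
functions $s_{n}(r)$ with $s_{n}(0)=-\pi^{2}n^{2}$
(\cite{K66}, sections II.5.2 and VII.1.3). The corresponding $Q_{n}(r)$ are
continuous for $r>0$, since $\psi$ is the solution with $\psi(0)=1$,
$\psi'(0)=0$.

As $r\to0$ the ground state has $y=g\int_{0}^{t}(1-W)\,dt'+\mathcal{O}(r^{2})$,
where the integral is real and not identically zero. Thus
$Y=\mathcal{O}(r^{2})$, while $A/r^{2}$ has a positive limit by (\ref{eq:A}).
Therefore $Q_{0}\to0$.

For $n\geq1$ we have instead $\psi\to\cos n\pi t$ in $C^{1}$, and $A$ stays
bounded. Given $\Lambda>0$, take a sufficiently short interval centred at a
zero of the cosine. For small $r$ we have $|y|>\Lambda$ on this interval, and
$\re y$ has opposite signs at its ends. At some point of it $y=i|y|$, and there
$Y>\Lambda\cos\theta$. Therefore $Q_{n}\to\infty$.

Since the value $q$ is excluded, $Q_{0}(r)<q<Q_{n}(r)$ for $0<r\leq r_{0}$ and
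$n\geq1$. But $Q$ is determined by $s$ and $g$, so $s_{0}(r)\neq s_{n}(r)$. The
ground-state eigenvalue thus remains algebraically simple and continues
analytically along the whole ray. Complex conjugation covers
$-\theta_{c}<\theta<0$, and for $\theta=0$ simplicity follows from
Sturm-Liouville theory. The continuations along the rays define a single
analytic function in the star-shaped domain $\mathcal{D}$. This proves (II).

\section{Large boxes}

\label{sec:large}

We return to a general well. The eigenvalues of (\ref{eq:scaled}) are the zeros
of the entire function $\Delta_{L}(s,g)$, defined as the trace of the transfer
matrix over one period minus $2$. As $L\to\infty$ the integral of $W$ over
$L^{-1/2}<|\xi|<1$ tends to zero, while its total integral is $2$. Gronwall's
inequality bounds the fundamental solutions and their derivatives uniformly in
$L$, for bounded $s$ and $g$. The transfer matrices of the two outer intervals
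therefore tend to the free ones. Across $|\xi|<L^{-1/2}$ the function $\psi$
changes by $o(1)$ and $\psi'$ by $-2g\psi+o(1)$. Consequently, uniformly on
bounded sets,
\begin{equation}
\Delta_{L}\to\Delta_{\infty}=4\sinh^{2}u-2g\,\frac{\sinh2u}{u}
=\frac{2\sinh2u}{u}\,[F(s)-g].
\label{eq:Delta}
\end{equation}

By (\ref{eq:I}) the functions $s_{L}$ are locally uniformly bounded in
$|g|<\rho$. Any limit of them vanishes at $g=0$ and solves $F(s)=g$ near that
point. Hence $s_{L}$ converges to
\begin{equation}
s_{\infty}(g)=\sum_{j\geq1}c_{j}g^{j}
=g+\frac{g^{2}}{3}+\frac{4g^{3}}{45}+\frac{16g^{4}}{945}+\frac{16g^{5}}{14175}+\cdots ,
\end{equation}
which gives the second limit in (\ref{eq:III}).

Differentiating the identity $2sF'=F+s-F^{2}$ we obtain
$F''(s_{c})=1/(2s_{c})$. For $g$ near $g_{c}$ the function $\Delta_{\infty}$
therefore has two zeros near $s_{c}$,
\begin{equation}
s_{\infty}^{\pm}=s_{c}\pm2\sqrt{s_{c}(g-g_{c})}+\mathcal{O}(g-g_{c}).
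\end{equation}
Choose a small disc $V$ about $s_{c}$ and then any sufficiently small disc $U$
about $g_{c}$. For $g\in U$ and large $L$, the function $\Delta_{L}$ has exactly
two zeros $s_{L}^{\pm}$ in $V$ and none on its boundary. The functions
$s_{L}^{+}+s_{L}^{-}$ and $(s_{L}^{+}-s_{L}^{-})^{2}$ are analytic in $U$. By
Hurwitz's theorem the second has a simple zero there.

One of these two zeros is the ground state. Indeed, $s_{c}g_{c}$ is not a
positive number, because $0<\phi+\theta_{c}<2\pi$. At a point
$g=(1-\eta)g_{c}\in U$ with small $\eta>0$, one of $s_{\infty}^{\pm}$ therefore
has real part greater than $-\sigma$. The same holds for one of $s_{L}^{\pm}$
when $L$ is large, and by section~\ref{sec:radius} this zero is $s_{L}(g)$.

If $s_{L}$ continued analytically to $U$, it would remain a zero of
$\Delta_{L}$ and could not leave $V$. Then
$(s_{L}^{+}-s_{L}^{-})^{2}=(2s_{L}-s_{L}^{+}-s_{L}^{-})^{2}$ would be the square
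of an analytic function and could not have a simple zero. This proves the last
assertion of (III), which together with (I) gives $LM\,R(L)\to4\rho$.

The same argument shows that $s_{\infty}$ is singular at $g_{c}$. Its radius of
convergence is thus exactly $\rho$, and infinitely many $c_{j}$ are nonzero.

\section{Summation of the two series}

\label{sec:sum}

Let $f(z)=\sum f_{j}z^{j}$ have a positive radius of convergence. For
$\lambda>0$ define
\begin{equation}
\Omega_{\alpha}(\lambda)=\left\{z:\ |\arg z|<\frac{\alpha\pi}{2},\
0<|z|<\lambda\cos^{\alpha}\frac{\arg z}{\alpha}\right\}.
\end{equation}
We use two classical facts (see \cite{H49}, chapter VIII), whose short proofs
we recall.

First, if $f$ is analytic in a neighbourhood of the closure of
$\Omega_{\alpha}(\lambda)$, then $S_{\alpha}(\lambda)=f(\lambda)$. On a contour
surrounding that closure we have
\begin{equation}
B_{\alpha}(\lambda t^{\alpha})=\frac1{2\pi i}\oint f(z)\,
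E_{\alpha}\!\left(\frac{\lambda t^{\alpha}}{z}\right)\frac{dz}{z},
\end{equation}
where $E_{\alpha}(w)=\sum w^{j}/\Gamma(1+\alpha j)$. This function is
$\mathcal{O}(\exp\re w^{1/\alpha})$ for $|\arg w|\leq\alpha\pi/2$ and bounded
elsewhere. The integrand is therefore $\mathcal{O}(e^{(1-\eta)t})$ for some
$\eta>0$. We may interchange the integrations, and
$\int_{0}^{\infty}e^{-t}E_{\alpha}(wt^{\alpha})\,dt=1/(1-w)$ leads to Cauchy's
formula for $f(\lambda)$.

Second, if the integral $S_{\alpha}(\lambda)$ converges, then $f$ continues
analytically to $\Omega_{\alpha}(\lambda)$. Indeed,
$S_{\alpha}(z)=p\int_{0}^{\infty}e^{-pt}B_{\alpha}(t^{\alpha})\,dt$ with
$p=z^{-1/\alpha}$. This Laplace integral is analytic for
$\re p>\lambda^{-1/\alpha}$, and it equals $f(z)$ for small $z>0$ by the first
fact.

Let $\alpha>\alpha_{c}$. The closure of $\Omega_{\alpha}(g)$ lies in
$\mathcal{D}$ if $4g<C_{\alpha}$. If instead $4g\geq C>C_{\alpha}$, then
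$\Omega_{\alpha}(g)$ contains a fixed disc about $g_{c}$. Statement (V) now
follows from (II) and (III).

Let $\alpha\leq\alpha_{c}$ and let $v$ be a single well. The closure of
$\Omega_{\alpha}(g)$ lies in $\mathcal{D}$ for every $g>0$, so the $\alpha$-sum
of the $L$-series is $\tilde{\epsilon}(\lambda,L)$. Trial functions of compact
support give $\limsup_{L\to\infty}\tilde{\epsilon}\leq\epsilon$. For the
opposite inequality take a smooth partition $\chi_{1}^{2}+\chi_{2}^{2}=1$ of
the periodic box, with $\chi_{1}$ supported in $|x|<L/3$, $\chi_{2}$ supported
in $|x|>L/4$, and derivatives of order $1/L$. The identity
$|\psi'|^{2}=\sum_{i}|(\chi_{i}\psi)'|^{2}-|\psi|^{2}\sum_{i}\chi_{i}'^{2}$
yields
\begin{equation}
\tilde{\epsilon}(\lambda,L)\geq\min\{\epsilon(\lambda),\lambda v(L/4)\}
-\mathcal{O}(L^{-2}).
\end{equation}
Since $v(L/4)\to0$ and $\epsilon<0$, we obtain
$\tilde{\epsilon}(\lambda,L)\to\epsilon(\lambda)$ for every $\lambda>0$.

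It remains to treat the $T$-series. Equation (\ref{eq:scaled}) gives
$\langle|\psi|^{2}\rangle\im s=\langle W|\psi|^{2}\rangle\im g$, and the
variational principle gives $s_{L}\geq g$ for $g>0$. Hence, in the sector
$|\arg\lambda|<\theta_{c}$, the functions $\tilde{\epsilon}(\lambda,L)$ omit the
half-line $[0,\infty)$ and form a normal family. By Vitali's theorem
$\epsilon(\lambda)$ continues analytically to the whole sector.
Simon\cite{S76} proved that $\epsilon(\lambda)$ is also analytic at $\lambda=0$
if $\int e^{\gamma|x|}|v|\,dx<\infty$ for some $\gamma>0$. The first fact above
then applies for every $\lambda>0$, which completes the proof of (IV).

\section{Examples}

\label{sec:examples}

We now apply these results to the four models of \cite{AF16}. The single wells
$v=-1/\cosh^{2}x$ and $v=-e^{-|x|}$ have $M_{L}=2\tanh(L/2)$ and
$M_{L}=2(1-e^{-L/2})$, respectively. The square well of unit depth on
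$|x|\leq1$ has $M_{L}=2$ for $L\geq2$. In all three cases $M=2$. The $L$-series
therefore converges for $\lambda L<2\rho\approx5.279$ and is Borel summable for
$\lambda L<C_{1}/2\approx8.443$, and both limits become exact as $L\to\infty$.
Since $1/2<\alpha_{c}$, for every $\lambda>0$ we have
\begin{equation}
\epsilon(\lambda)=\lim_{L\to\infty}\int_{0}^{\infty}e^{-t}\sum_{j\geq1}
\frac{\tilde{\epsilon}^{(j)}(L)\,(\lambda\sqrt t)^{j}}{\Gamma(1+j/2)}\,dt .
\label{eq:half}
\end{equation}
The same formula, without the limit, holds with the coefficients of the
$T$-series.

The square well provides an independent check of (III). The first-order
eigenfunction solves $\psi_{1}''=v+2/L$ with zero mean and is piecewise
quadratic. The second- and third-order energies are the box averages of
$-\psi_{1}'^{2}$ and $-2\psi_{1}\psi_{1}'^{2}$. For $L\geq2$ we find
\begin{equation}
\tilde{\epsilon}^{(1)}=-\frac2L,\qquad
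\tilde{\epsilon}^{(2)}=-\frac{(L-2)^{2}}{3L^{2}},\qquad
\tilde{\epsilon}^{(3)}=-\frac{2(L-2)^{3}(L-4)}{45L^{3}} .
\end{equation}
The leading terms agree with the values $-M/L$, $-M^{2}/12$ and $-M^{3}L/180$
given by (\ref{eq:III}).

For the delta potential the scaled energy is exactly $s_{\infty}(g)$, with
$g=\lambda L/4$, so the bound on $R(L)$ in (I) is an equality. The
normal-family argument of section~\ref{sec:sum}, applied to $s_{L}(g)$, shows
that $s_{\infty}$ is analytic in $\mathcal{D}$. Here $\epsilon=-\lambda^{2}/4$,
and the relative error due to the box is
\begin{equation}
\frac{\tilde{\epsilon}-\epsilon}{\epsilon}=\frac{1}{\sinh^{2}u},\qquad
u\tanh u=g .
\end{equation}
Convergence of the series requires $g\leq\rho$, hence $u<2.67$, and the error
then exceeds $1.9\%$. Convergence of the Borel integral requires
$g\leq C_{1}/4$, hence $u<4.23$, and the error then exceeds $0.08\%$. No choice
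of $L$ removes these errors, whereas (\ref{eq:half}) is exact. The condition
$g<\rho$ says that the box is shorter than $2\rho\approx5.28$ decay lengths
$2/\lambda$, which makes the criterion of Lisowski et al\cite{LNPSSG16}
quantitative.

\section{Conclusions}

\label{sec:conclusions}

The growth of the coefficients found in \cite{AF16} for the delta potential
occurs for every bounded integrable attractive well, and at leading order it
depends only on $\int|v|$. The delta potential is moreover the worst case. For
given $LM_{L}$ no well has a smaller radius of convergence, and no single well
has a narrower sector of analyticity.

At fixed coupling the Borel integral diverges in every sufficiently large box.
A truncated Borel integral may still be a useful approximation, but it has no
limit when the cutoff is removed. The $L$-series of a single well nevertheless
determines the physical eigenvalue, provided that one sums it with an index
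$\alpha\leq\alpha_{c}$ and only then lets $L\to\infty$. No larger index has
this property.

Our proof of the sector uses the monotonicity of the well, and we make no claim
about the sector for potentials with several minima. We have shown that the
angle $\theta_{c}$ is optimal for the $L$-series; a larger one may hold for the
$T$-series.

\end{document}
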